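# Harmonic analysis on the infinite symmetric group for the Ewens–Pitman measures

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

We follow the notation of Kerov, Olshanski and Vershik [KOV]. The group $G=S(\infty)\times S(\infty)$, with diagonal subgroup $K$, acts on the space $\mathfrak S$ of virtual permutations by $w\cdot\mathbf g=g_2^{-1}wg_1$. The cocycle $c(w,\mathbf g)$ is the change in the number of cycles. Irreducible spherical representations of $(G,K)$ are labelled by the points $\omega=(\alpha;\beta)$ of the Thoma simplex $\Omega$.

Let $0\le\sigma<1$ and $\theta>-\sigma$. Take oriented circles whose lengths have the Poisson–Dirichlet law $PD(\sigma,\theta)$, and throw independent uniform points $1,2,\dots$ on their union. The resulting virtual permutation has the *Ewens–Pitman* law $\mu=\mu_{\sigma,\theta}$, which is $G$-quasi-invariant. Define a unitary representation on $L^2(\mathfrak S,\mu)$ by
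$$
T_{\sigma,\theta,\psi}(\mathbf g)F(w)=e^{i\psi c(w,\mathbf g)}\Big(\frac{\mu(dw\cdot \mathbf g)}{\mu(dw)}\Big)^{1/2}F(w\cdot \mathbf g).
$$

**Known results.** For $\sigma=0$ this is the generalized regular representation $T_z$, with $z=\sqrt\theta e^{i\psi}$. The main theorem of [KOV] says that:

- $T_z\cong T_{\bar z}$, and otherwise the $T_z$ are pairwise disjoint;
- each $T_z$ is a multiplicity-free integral of irreducible spherical representations.

It also gives the spectral type for integer $z$. Borodin and Olshanski [BO] found the spectral type for the other $z$, in terms of the Whittaker kernel. Later work treats other groups [Ol2, St] or refines the case $\sigma=0$ [BQ, Ne].

For $\sigma>0$, Kerov [Ke] proved quasi-invariance, more generally for measures built from subordinators. In the stable case he computed the spherical function on the class of transpositions. Extending the theory to these measures is raised as a question in [KOV, §0.6]. To my knowledge, no decomposition was known for any $\sigma>0$.

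**New results.** We extend each part of the main theorem of [KOV] to all $\sigma$. Multiplicity one persists, except at exactly two phases in $[0,\pi]$.

**Theorem A.** *Let $0<\sigma<1$ and $\psi_c=\pi\sigma/4$.*

1. *Up to equivalence, $T_{\sigma,\theta,\psi}$ is independent of $\theta$ and of the sign of $\psi$. Denote it by $T_{\sigma,\psi}$, where $0\le\psi\le\pi$.*
2. *$T_{\sigma,\psi}$ is a direct integral of irreducible spherical representations. The multiplicity is one if $\psi\notin\{\psi_c,\pi-\psi_c\}$. At these two phases it is infinite almost everywhere.*
3. *The $T_{\sigma,\psi}$ are pairwise disjoint, and are disjoint from all $T_z$, $z\in\mathbb C^*$.*
4. *The spectral type is given by Theorem B with $f(x)=e^{i\psi}x^{-\sigma/2}e^{-x}$. Almost everywhere for this type, the limits*
$$\alpha_*=\lim i^{2/\sigma-1}\alpha_i,\qquad \beta_*=\lim i^{2/\sigma-1}\beta_i$$
*exist, $0<\alpha_*+\beta_*<\infty$, and the following holds. Replacing $\psi$ by $\pi-\psi$ exchanges $\alpha$ and $\beta$.*

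| Phase | Thoma parameters |
|---|---|
| $0\le\psi<\psi_c$ | only finitely many $\beta_j$ are nonzero |
| $\psi=\psi_c$ | all $\beta_j$ are nonzero, and $\beta_*=0$ |
| $\psi_c<\psi<\pi-\psi_c$ | $\beta_*/\alpha_*=\big(\sin(\psi-\psi_c)/\sin(\psi+\psi_c)\big)^{2/\sigma}$ |

We find the spectral type for general subordinators. Put $\mathcal G=L^2(\mathbb R_+,e^xdx)$. Let $f\in\mathcal G$ be nowhere zero, with $\int|f|^2dx/x=\infty$. Take the circle lengths from the Poisson process $\mathbb P$ of intensity $|f(x)|^2dx/x$, and let $s$ be their sum. On the space $H$ of square-integrable functions of $(w,s)$, put
$$
T_f(\mathbf g)F(w,s)=\frac{\prod_{\text{new circles}}f(\text{length})}{\prod_{\text{old circles}}f(\text{length})}\,F(w\cdot\mathbf g,s).
$$
The products run over the finitely many circles changed by $\mathbf g$.

On $L^2(\mathbb R,du)$ let $D=-i\,d/du$ and $P=1(D<0)$. For $g\in\mathcal G$ put
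$$
\varphi_g(u)=2\operatorname{Im}\int_0^\infty g(x)(e^{ixu}-1)\frac{dx}x,\qquad P_g=e^{i\varphi_g}Pe^{-i\varphi_g}.
$$
Let $\mathsf K_g(p,q)$ be the kernel of $P_g-P$ in the Fourier variable. Let $M_g$ be the point process on $\mathbb R^*=\mathbb R\setminus\{0\}$ with correlation functions $\det[\operatorname{sgn}(p_i)\mathsf K_g(p_i,p_j)]$. Its existence, and the meaning of the diagonal entries, are established in §4.

**Theorem B.** *$T_f$ is a direct integral of irreducible spherical representations. Let $h_j\in C_c^\infty(0,\infty)$ be dense in $L^2(dx/x)$. The spectral type of $T_f$ is the class of the law of $\omega$ when the configuration $\{s\alpha_i\}\cup\{-s\beta_i\}$ has law $\sum_j2^{-j}M_{f+h_j}$ and $\sum(\alpha_i+\beta_i)=1$.*

## 2. The arc model

**Coordinates.** Cut the circles at the points $1,\dots,m$. Let $y_j$ be the length of the arc with endpoint (*head*) $j$, and let $t(j)$ be its starting point. Let $\xi$ be the set of lengths of the uncut circles. These data are functions of $(w,s)$, since lengths are $s$ times frequencies. They define an increasing sequence of subspaces $H_m\subset H$ with dense union. Let $E_m$ be the projection onto $H_m$.

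Put
$$\Phi_f(t,y)=\prod_{C\text{ cycle of }t}f\Big(\sum_{j\in C}y_j\Big).$$
By the Mecke formula [LP], the law of $(t,y,\xi)$ is $s^{-m}|\Phi_f|^2\,dy\,\mathbb P(d\xi)$, where $s=\sum y_j+\sum_{x\in\xi}x$. The map $F\mapsto v=s^{-m/2}\Phi_fF$ therefore identifies
$$H_m=L^2(S(m)\times\mathbb R_+^m)\otimes L^2(\mathbb P).$$
Here $S(m)\times S(m)$ acts by $v\mapsto v(g_1^{-1}tg_2,\,y\circ g_2,\,\xi)$. In particular, $T_f$ is unitary. By the Hewitt–Savage theorem, $H_m$ is the space of vectors invariant under the subgroup of $K$ fixing $1,\dots,m$.

**Limit operators.** We use the operators of Olshanski and Okounkov [Ol1, Ok1]. Put $\tau(\pi)=T_f(e,\pi)$ and $\tau_{ij}=\tau((ij))$, and define
$$
X_i=s\lim_N\frac1N\sum_{j\le N}\tau_{ij},\qquad
C_k=s^k\lim_N N^{-k}\!\!\sum_{n_1,\dots,n_k\le N\ \text{distinct}}\!\!\tau((n_1\dots n_k)).
$$
The limits exist strongly by the law of large numbers. These self-adjoint operators commute, $C_1=s$, $\tau_{ij}X_i\tau_{ij}=X_j$, and the $C_k$ commute with $G$. For $i\le m$, on $H_m$ we have
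$$
X_i^k=s^kE_m\tau((i,m+1,\dots,m+k)),\qquad C_k=s^kE_m\tau((m+1,\dots,m+k)).\tag{1}
$$
Thus both operators cut and reglue at $k$ extra points, integrated with respect to length.

For $\pi\in S(n)$ with cycle lengths $k_1,k_2,\dots$, the Vershik–Kerov asymptotics [IO, §4] read
$$
\frac{|\lambda|!}{(|\lambda|-n)!}\,\frac{\chi^\lambda(\pi)}{\dim\lambda}=\prod_jp_{k_j}(\lambda)+O\big((1+|\lambda|)^{n-1}\big).\tag{2}
$$
Here $p_k(\lambda)=\sum\operatorname{sgn}(p)p^k$, summed over the *Frobenius configuration*: the positive numbers $\lambda_i-i+\frac12$ and the negative numbers $-(\lambda'_i-i+\frac12)$.

By (2), the $C_k$ have a joint projection-valued measure in $(\omega,s)\in\Omega\times\mathbb R_+$, and
$$
C_{k+1}=\int p^k\,\nu(dp),\qquad \nu=s\Big(\sum\alpha_i\delta_{s\alpha_i}+\sum\beta_i\delta_{-s\beta_i}+\big(1-\textstyle\sum\alpha_i-\sum\beta_i\big)\delta_0\Big).
$$
Let $\Pi$ be the restriction of this projection-valued measure to $H_0$.

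The operators $E_0T_f(\mathbf g)E_0$ are the monomials in the $C_k/s^k$. Split $H_0$ into cyclic subspaces for these operators. Their $G$-spans are orthogonal spherical representations. By [KOV, §9.8], the $G$-span of $H_0$ is therefore an integral of irreducible spherical representations. Its spectral type and multiplicity are those of the $\omega$-marginal of $\Pi$.

**Exponential vectors.** Put $(h,h')=\int h\overline{h'}\,dx/x$ and $\mathcal E=\mathcal G\cap L^2(dx/x)$. For $h\in\mathcal E$ vanishing near $0$, set
$$e_h(\xi)=e^{-(h,f)}\prod_{x\in\xi}\big(1+h(x)/f(x)\big),$$
and extend to $\mathcal E$ by continuity. These are the usual exponential vectors of Poisson space, and
$$
\langle e_h,e_{h'}\rangle=e^{(h,h')},\qquad f(x)e_h(\xi\cup x)=(f+h)(x)\,e_h(\xi).\tag{3}
$$
They are total as $h$ runs over any dense subset of $L^2(dx/x)$. The measure $|e_h|^2\mathbb P/\|e_h\|^2$ is Poisson with intensity $|f+h|^2dx/x$. The unitary Weyl operator $W(h_0)$ maps $e_h$ to a multiple of $e_{h+h_0}$.

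**The Ewens–Pitman case.** Let $f=\zeta x^{-\sigma/2}e^{-x}$, with $\sigma>0$ and $\arg\zeta=\psi$. The number of circles longer than $\varepsilon$ is asymptotic to $|\zeta|^2\varepsilon^{-\sigma}/\sigma$, so $s$ is a function of $w$. The law $\mathbb P$ is an exponential tilt of the stable one. Hence the law of $w$ is equivalent to every $\mu_{\sigma,\theta}$ [PY]. Comparing the phases of the multipliers gives
$$T_{\sigma,\theta,\psi}\cong T_f\qquad\text{for all }\theta\text{ and all }|\zeta|>0.\tag{4}$$
For $f=ze^{-x}$ the variable $s$ is independent of $w$, and $T_f$ is a multiple of $T_z$.

## 3. The $K$-invariant vectors generate $H$

Fix $m\ge1$ and write $X=X_1$ on $H_m$. The extra point in (1) lies on arc $1$, on an uncut circle, or on another arc. Showing only the arguments that change, we get
$$
\begin{aligned}
Xv={}&\int_0^{y_1}f(x)\,v(y_1-x;\ \xi\cup x)\,dx+\sum_{x\in\xi}\frac x{f(x)}\,v(y_1+x;\ \xi\setminus x)\\
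&+\sum_{j=2}^m\int_0^{y_j}v\big(t\circ(1j);\ y_1\to x,\ y_j\to y_1+y_j-x\big)\,dx.
\end{aligned}\tag{5}
$$
The first two terms are adjoint to each other, by the Mecke formula. For $r\ge0$ put $(S_rv)(y_1)=v(y_1+r)$.

**Lemma 1.** $\ker X=0$.

*Proof.* We use a virial argument. Let $\mathcal D$ be the span of the vectors $u(t,y)e_h(\xi)$, where $u\in L^2$ has bounded support and $h\in\mathcal E$. This space lies in the domain of $s$. It is invariant under $e^{irs}$, which replaces $f+h$ by $e^{irx}(f+h)$. So it is a core for $s$. It is then a core for $X$, because $X$ commutes with $s$ and $|X|\le s$.

By (3), the first term of (5) acts on $ue_h$ as convolution in $y_1$ with $f+h$. Fix $h_0\in C_c^\infty(0,\infty)$, and let $Y$ be convolution with $h_0$ plus its adjoint. Then $Y$ is bounded, and
$$W(rh_0)^*XW(rh_0)=X+rY.$$
This holds for matrix elements on $\mathcal D$, and hence as an identity of self-adjoint operators.

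If $Xv=0$, then $0=\langle(X+rY)v,W(rh_0)^*v\rangle=r\langle Yv,W(rh_0)^*v\rangle$. Dividing by $r$ and letting $r\to0$ gives $\langle Yv,v\rangle=0$. As $h_0$ is arbitrary, $\langle S_xv,v\rangle=0$ for all $x>0$. Letting $x\to0$ gives $v=0$. ∎

Now restrict to the subspace $H_m^R$ where $s\le R$. It is invariant under $S_r$, and $X$ and $C_k$ are bounded on it. Let $\partial=\partial/\partial y_1$ be the generator of $S_r$, and write $v(r)$ for $v|_{y_1=r}$. For a function $b$ of $(t,y_2,\dots,y_m,\xi)$, put
$$
Jb=f(y_1)\,b(\xi\cup y_1)+\sum_{j=2}^m b\big(t\circ(1j);\ y_j\to y_1+y_j\big).
$$
On functions supported on $t(1)=1$, the operator $s^{-1/2}J$ is the inclusion into $H_m$ of the copy of $H_{m-1}$ built from the points $2,\dots,m$. Also, $J$ commutes with left multiplication of $t$. So $J$ is bounded for $s\le R$, and **its range lies in the $G$-span of $H_{m-1}$**. Put $B=\sum_{j=2}^m\tau_{1j}$.

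**Lemma 2.** *The operators $X$ and $C_k$ preserve $\operatorname{Dom}\partial$, and for $v$ in this domain*
$$
[\partial,C_k]v=kX^{k-1}v,\qquad[\partial,X]v=Jv(0)-Bv,\qquad(Xv)(0)=J^*v.
$$

*Proof.* The function $S_rC_kv$ is an integral over $k$ cut points in a configuration whose first arc has been prolonged by $r$ at its head. Positions with no cut point in the added piece contribute $C_kS_rv$.

Otherwise, one of the $k$ points is nearest to the head, at a distance $x<r$. The last piece, of length $x$, stays attached to the head. This nearest point plays the role of the head for the other $k-1$ points. So (1) gives
$$S_rC_k-C_kS_r=k\int_0^rS_{r-x}X^{k-1}S_x\,dx.$$

The second term of (5) commutes with $S_r$. In the other terms only the limits of integration change, which gives
$$(S_rX-XS_r)v=\int_0^rS_{r-x}\big(Jv(x)-BS_xv\big)\,dx.$$
Dividing these two formulas by $r$ and letting $r\to0$ proves the first two identities.

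The squared norm of the first term of (5), averaged over $0<y_1<\varepsilon$, is at most $R\int_0^\varepsilon\|v(x)\|^2dx$, by Cauchy–Schwarz and Mecke. This tends to $0$. The sum of the other terms is continuous in $y_1$ and equals $J^*v$ at $y_1=0$. ∎

**Proposition 3.** *The $G$-span of $H_0$ is dense in $H$.*

*Proof.* Let $Q$ be the projection onto its orthogonal complement. It commutes with $G$, $s$, $X_i$, $C_k$ and $E_m$. Suppose that $QH_{m-1}=0$ but $QH_m^R\ne0$. Then $QJ=0$.

Put $U_r=\int e^{irp}\nu(dp)=\sum_k(ir)^kC_{k+1}/k!$, so that $\|U_r\|\le R$. By Lemma 2 the series converges on $\operatorname{Dom}\partial$ in the graph norm, and
$$[\partial,U_r]=(1+irX)e^{irX}.$$
Take $v=Xv_0$ with $v_0\in\operatorname{Dom}\partial$, and put $u_r=r^{-1}U_re^{-irX}v$. Lemma 2 and Duhamel's formula give
$$
\partial u_r=\frac{1+irX}{r}v+\frac{U_re^{-irX}\partial v}{r}
-\frac{iU_r}r\int_0^re^{-i(r-x)X}\big(JJ^*e^{-ixX}v_0-Be^{-ixX}v\big)dx.
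$$
As $r\to\infty$, we have $u_r\to0$ while $\partial u_r$ stays bounded. Since $\partial$ is closed, $\partial u_r\to0$ weakly.

The Cesàro means of $e^{ixX}Be^{-ixX}$ converge strongly to
$$B_0=\sum_{j=2}^m1(X_j=X)\,\tau_{1j}.$$
Applying $Q$, we find that $(X+U_re^{-irX}B_0)Qv\to0$ weakly.

The Cesàro means of $U_re^{-irX}$ converge strongly to $\nu(\{X\})=n|X|$. Here $n\in\mathbb Z_{\ge0}$ is the multiplicity of $X$ among the numbers $s\alpha_i,-s\beta_i$. By Lemma 1, $X\neq0$ almost everywhere and the vectors $v$ are dense. With $\epsilon=\operatorname{sgn}X$, we obtain
$$n\,\epsilon B_0=-1\quad\text{on }QH_m^R.$$
Once the set $\{j\le m:X_j=X\}$ is fixed, $B_0$ is a Jucys–Murphy element of the symmetric group of that set. So $B_0$ has integer spectrum. It commutes with $n$ and $\epsilon$, and therefore $n=1$ and $\epsilon B_0=-1$.

Consequently there are $i\in\{2,\dots,m\}$ and a nonzero $v\in QH_m^R$ with $X_iv=Xv$ and $\epsilon\tau_{1i}v=-v$. Otherwise every summand of $\epsilon B_0$ would be nonnegative.

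Let $j=m+1$ and $I=1(X_j=X_1)$. This projection is the Cesàro limit of $e^{\pm ir(X_j-X_1)}$. By (1),
$$E_me^{irX_j}E_m=s^{-1}U_rE_m,\qquad E_m\tau_{1j}E_m=s^{-1}XE_m.$$
Since $n=1$, it follows that
$$\langle Iv,v\rangle=\langle s^{-1}|X|v,v\rangle=\langle\epsilon\tau_{1j}Iv,v\rangle>0.$$
Thus $v'=Iv$ is nonzero and $\epsilon\tau_{1j}v'=v'$. Also $\epsilon\tau_{1i}v'=-v'$. On the subspace $X_1=X_i=X_j$, which contains $v'$, the sign $\epsilon$ commutes with both transpositions. The relation $(\tau_{1i}\tau_{1j})^3=1$ now gives $v'=-v'$, a contradiction.

By induction on $m$, $Q=0$. ∎

So $\Pi$ determines $T_f$. Complex conjugation is an antiunitary map intertwining the measures $\Pi$ for $f$ and for $\bar f$. They therefore have the same type and multiplicity, and $T_f\cong T_{\bar f}$. Together with (4), this proves Theorem A(1).

Also $T_{-f}=T_f\otimes(\operatorname{sgn}\times\operatorname{sgn})$. Hence $\psi\mapsto\pi-\psi$ exchanges $\alpha$ and $\beta$.

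## 4. The spectral type

For $g\in\mathcal G$, the function $V=\varphi_g'=2\operatorname{Re}\int g(x)e^{ixu}dx$ satisfies $\|V\|_2^2=4\pi\|g\|_2^2$. Write $e^{i\varphi_g}=\int A(p)e^{ipu}dp$ in the sense of distributions. Since $(e^{i\varphi_g})'\in L^2$, the distribution $A$ is a function on $\mathbb R^*$, and $\int p^2|A|^2dp=2\|g\|_2^2$.

The rows $p>0$ of $P_g-P$ are those of $P_g$, and the rows $p<0$ are those of $P_g-1$. Their squared $L^2$ norms are therefore
$$
\rho(p)=\int_p^\infty|A|^2\quad(p>0),\qquad\rho(p)=\int_{-\infty}^p|A|^2\quad(p<0).\tag{6}
$$
We take $\rho(p)$ as the diagonal entry in the determinants defining $M_g$. Note that $\int|p|\rho(p)\,dp=\|g\|_2^2$.

As $g$ varies in $\mathcal G$, the function $pA(p)$ varies continuously in $L^2$, and the operator $e^{i\varphi_g}$ varies strongly continuously. So $1_{|p|>\delta}\mathsf K_g$ is continuous in the Hilbert–Schmidt norm. Hence the correlation measures are vaguely continuous in $g$.

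**Proposition 4.** *Let $g=f+h$ with $h\in\mathcal E$. Under the spectral measure of $e_h/\|e_h\|$ for $\Pi$, the configuration $\{s\alpha_i\}\cup\{-s\beta_i\}$ has law $M_g$, and $\sum(\alpha_i+\beta_i)=1$.*

*Proof.* Let $\pi\in S(n)$ have cycle lengths $k_j$. By (3), the vector $e_h$ is $s^{-n/2}\Phi_g\otimes e_h$ in the coordinates of $H_n$. So the expectation of $\prod C_{k_j}$ is
$$
\mathfrak m_\pi(g)=\sum_{t\in S(n)}\int_{\mathbb R_+^n}\Phi_g(t\pi,y\circ\pi)\,\overline{\Phi_g(t,y)}\,dy.
$$
This is continuous in $g\in\mathcal G$. These moments determine the measure, because $s$ has an exponential moment and $|C_k|\le s^k$. Indeed, they determine the conditional moments given $s$.

Suppose for the moment that $g\in C_c^\infty(0,\infty)$. Consider the Schur measure with weights proportional to $|s_\lambda|^2$, where the power sums are specialized to $g_k=g(\varepsilon k)$. For $w\in S(N)$,
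$$\Phi(w):=\prod_{C\text{ cycle of }w}g_{|C|}=\sum_\lambda s_\lambda\chi^\lambda(w).$$
By orthogonality of characters, the expectation of the left side of (2) is
$$
\Big(\sum_\lambda|s_\lambda|^2\Big)^{-1}\sum_{N\ge n}\frac1{(N-n)!}\sum_{w\in S(N)}\Phi(w\pi)\overline{\Phi(w)}.
$$
Cut $w$ at $1,\dots,n$. If $N'$ points lie in uncut cycles, there are $(N-n)!/N'!$ ways to fill arcs of given lengths. The sum over the uncut cycles then cancels the normalizing factor. What remains, multiplied by $\varepsilon^n$, is a Riemann sum for $\mathfrak m_\pi(g)$. By (2), the moments of the Frobenius configuration scaled by $\varepsilon$ converge to $\mathfrak m_\pi(g)$.

By Okounkov's theorem [Ok2], the set $\{\lambda_i-i+\frac12\}$ is determinantal with kernel $\sum_{r=1/2,3/2,\dots}A_{i+r}\overline{A_{j+r}}$, where
$$\sum_kA_ke^{i\varepsilon ku}=\exp\Big(2i\operatorname{Im}\sum_kg_ke^{i\varepsilon ku}/k\Big).$$
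Passing to the Frobenius configuration subtracts $1_{i=j<0}$ from the kernel and multiplies row $i$ by $\operatorname{sgn}i$.

Add a constant to $\varphi_g$ to make it a Schwartz function. By Poisson summation, the exponent above is $i\sum_l\varphi_g(u+2\pi l/\varepsilon)$. Hence, uniformly in $k$,
$$A_k=\delta_{k0}+\varepsilon\tilde A(\varepsilon k)+o(\varepsilon)(1+|\varepsilon k|)^{-2},$$
where $\tilde A$ is the Fourier transform of $e^{i\varphi_g}-1$. So the scaled kernels converge locally uniformly on $(\mathbb R^*)^2$ to $\operatorname{sgn}(p)\mathsf K_g(p,q)$.

For $g=f+h$, approximate $g$ in $\mathcal G$ by functions in $C_c^\infty(0,\infty)$ and take a diagonal sequence. The scaled Schur measures are tight, since the sets $\{s\le R\}$ are compact in the cone over $\Omega$. By the moment computation, they converge to the spectral measure of $e_h/\|e_h\|$. The configuration depends continuously on the point of the cone, and all moments of local point counts stay bounded. So the limit has the stated correlation functions.

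These functions determine the law. Indeed, on each half-line the kernel is a positive contraction, so local counts have exponential moments.

Finally, $\mathbb E\sum|p|=\|g\|_2^2=\mathbb E s$. This forces $\sum(\alpha_i+\beta_i)=1$. ∎

The vectors $e_{h_j}$ are total in $H_0$, so Propositions 3 and 4 prove **Theorem B**. From now on we regard $\Pi$ as a projection-valued measure on configurations.

## 5. Fermions and simple spectrum

Let $\mathcal F$ carry the irreducible representation of the CAR algebra over $L^2(\mathbb R)$ whose vacuum $\Psi$ is quasi-free with covariance $P_f$. We use two standard facts [Lu, CR]. For operators, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**(F1) Second quantization.** Let $Y$ be bounded and self-adjoint, with $Z(Y)=(1-P_f)YP_f$ Hilbert–Schmidt. Then $e^{irY}$ is implemented by a charge-preserving group $e^{ir\,d\Gamma(Y)}$, where $d\Gamma(Y)$ has mean zero in $\Psi$. The normally ordered form of $d\Gamma(Y)$ gives
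$$\|d\Gamma(Y)\Psi\|=\|Z(Y)\|_2,\qquad\|d\Gamma(Y)^2\Psi\|\le C(\|Y\|+\|Z(Y)\|_2)^2.$$
For commuting $Y,Y'$, the two groups satisfy the Weyl relations with constant $2\operatorname{Im}\langle Z(Y),Z(Y')\rangle$. Changing $P_f$ by a Hilbert–Schmidt operator gives an equivalent representation.

**(F2) Boson–fermion correspondence.** The vectors $\Psi_h=e^{i\,d\Gamma(\varphi_h)}\Psi$, for $h\in C_c^\infty(0,\infty)$, are total in the charge-zero subspace $\mathcal F^0$, and
$$\langle\Psi_h,\Psi_{h'}\rangle=e^{(h,h')-(h,h)/2-(h',h')/2}.$$
This is the usual statement for $P$, transported by $e^{i\varphi_f}$. The vector $\Psi_h$ is quasi-free with covariance $P_{f+h}$.

**Configurations.** Count particles at $p>0$ and holes at $p<0$. By (6), their expected number in $|p|>\delta$ is finite. Hence
$$\mathcal F=\mathcal F_\delta\otimes\mathcal F'_\delta,$$
where $\mathcal F_\delta$ is the Fock space of these particles and holes. It is the $L^2$ space of finite configurations in $|p|>\delta$. The multiplication operators on these spaces, for all $\delta$, define a projection-valued measure $\Pi'$ on configurations in $\mathbb R^*$. By Wick's formula, its law in the state $\Psi_h$ is $M_{f+h}$ (compare [AL]).

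Irreducibility has two consequences.

- An event determined by the configuration in every neighbourhood of $0$ commutes with the CAR algebra. So each $M_{f+h}$ has trivial tail at $0$.
- For bounded real $k$ vanishing near $0$, the statistic $N(k)=\sum\operatorname{sgn}(p)k(p)$ equals $d\Gamma(k(D))$ plus a constant. Its variance under $M_f$ is $\frac12\|[k(D),P_f]\|_2^2$, and likewise for $f+h$.

**Proposition 5.** *$\Pi$ is unitarily equivalent to the restriction of $\Pi'$ to $\mathcal F^0$.*

*Proof.* By (3) and (F2), the map $e_h/\|e_h\|\mapsto\Psi_h$ extends to a unitary $H_0\to\mathcal F^0$. Identify the two spaces. For a Borel set $\Delta$, consider $\langle(\Pi(\Delta)-\Pi'(\Delta))e_h,e_{h'}\rangle$. It is holomorphic in $h$ and antiholomorphic in $h'$. By Proposition 4 it vanishes for $h=h'$, so it vanishes identically. ∎

Write $k_\delta(p)=k(p/\delta)$.

**Proposition 6.** *Let $k\in C_c^\infty(-1,1)$ be real and equal to $1$ near $0$. If $\|[k_\delta(D),P_f]\|_2$ stays bounded as $\delta\to0$, then $\Pi'$ has simple spectrum.*

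*Proof.* **Step 1: rigidity.** We use the variance argument of Ghosh and Peres [GP]; see also [BQ]. The commutators tend weakly to $0$ in the Hilbert–Schmidt space. Fix $\delta$. By Mazur's lemma, convex combinations $k^*$ of the $k_{\delta'}$ with $\delta'<\delta$ make $\operatorname{Var}N(1-k^*)$ arbitrarily small.

So the signed number of points in $|p|>\delta$ is almost surely a function of the configuration in $|p|\le\delta$. The same holds for the parity $\mathsf p=\pm1$ of the number of points in $|p|>\delta$.

Given $\eta>0$, choose finitely many disjoint intervals in $|p|\le\delta$, bounded away from $0$, whose vector of counts $\mathbf N$ satisfies
$$\mathbb E\,\big|\mathbb E(\mathsf p\mid\mathbf N)\big|>1-\eta.$$
Let $\mathbf N'$ be the vector of particle or hole numbers of the single modes given by the normalized indicators of these intervals. These operators commute with $\mathbf N$, and $\mathbf N'\le\mathbf N$ coordinatewise.

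The expected total difference is the trace of a fixed positive trace-class operator over the orthogonal complement of the step functions. After refining the intervals, we may therefore assume $\operatorname{Prob}(\mathbf N\ne\mathbf N')<\eta$.

**Step 2: purity.** Let $\varrho_{\mathbf n}$ and $\varrho'_{\mathbf n}$ be the unnormalized density matrices on $\mathcal F_\delta$ obtained from $1(\mathbf N=\mathbf n)\Psi$ and $1(\mathbf N'=\mathbf n)\Psi$. Then $\sum\|\varrho_{\mathbf n}-\varrho'_{\mathbf n}\|_1\le2\eta$.

Conditioning on the occupation of one mode preserves gauge-invariant quasi-free states on the other modes. This follows from Wick's formula and the Schur complement identity. So each $\varrho'_{\mathbf n}$ is a multiple of such a state.

This state has finite mean particle and hole number, so its covariance $Y$ satisfies $\operatorname{Tr}Y(1-Y)<\infty$. It is therefore a product state over an eigenbasis of $Y$, with eigenvalues $\kappa_i$. Consequently
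$$
\|\varrho'_{\mathbf n}\|=\operatorname{Tr}\varrho'_{\mathbf n}\prod_i\max(\kappa_i,1-\kappa_i)\ \ge\ \operatorname{Tr}\varrho'_{\mathbf n}\prod_i|1-2\kappa_i|=|\operatorname{Tr}\varrho'_{\mathbf n}\mathsf p|.
$$
It follows that $\sum\|\varrho_{\mathbf n}\|\ge1-5\eta$. Let $u_{\mathbf n}$ be a top unit eigenvector of $\varrho_{\mathbf n}$. Then $\Psi$ is within $\sqrt{5\eta}$ of a vector
$$\Psi'=\sum u_{\mathbf n}\otimes u'_{\mathbf n},\qquad u'_{\mathbf n}\in\operatorname{ran}1(\mathbf N=\mathbf n).$$

**Step 3: cyclicity.** Let $u$ be cyclic for the multiplication operators on $\mathcal F_\delta$. For every bounded operator $b$ on $\mathcal F_\delta$, the vector $(b\otimes1)\Psi'$ lies in the $\Pi'$-cyclic span of $u\otimes\sum u'_{\mathbf n}$. The vectors $(b\otimes1)\Psi$ are dense as $b$ and $\delta$ vary. So any two vectors can be approximated arbitrarily well from a single cyclic subspace.

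This is the Katok–Stepin criterion for simple spectrum. Indeed, multiplicity at least two would give two unit vectors that are fibrewise orthogonal and of equal fibre norms. Their projections onto any cyclic subspace have squared norms summing to at most $1$. ∎

## 6. The Ewens–Pitman representations

Put $a=\sigma/2$, $L=1/(1-a)$ and $\kappa=L-1$, so that $1/\kappa=2/\sigma-1$. Let $f=\zeta x^{-a}e^{-x}$ and $g=f+h$, with $h\in C_c^\infty(0,\infty)$.

Up to a Schwartz function, $V=2\Gamma(1-a)\operatorname{Re}\big(\zeta(1-iu)^{a-1}\big)$. Its leading term at infinity is
$$
V_0(u)=b_\pm|u|^{a-1}\quad(\pm u>0),\qquad b_\pm=2\Gamma(1-a)|\zeta|\sin(\psi_c\mp\psi).
$$
Let $\varphi_0(u)=\int_0^uV_0$ and $P^0=e^{i\varphi_0}Pe^{-i\varphi_0}$. These correspond to the function $\zeta x^{-a}$.

We use the seminorm
$$
[F]^2=\frac1{4\pi^2}\iint\frac{|F(u)-F(u')|^2}{(u-u')^2}\,du\,du'=\int|p|\,|\hat F(p)|^2dp,\qquad F=\int\hat F(p)e^{ipu}dp.
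$$
It is the Hilbert–Schmidt norm of the commutator of $F$ with $P$, and $[e^{iF}]\le[F]$ for real $F$. Since $g-\zeta x^{-a}\in L^2(dx/x)$, we have $[\varphi_g-\varphi_0]<\infty$. Therefore
$$P_g-P^0\ \text{ is Hilbert–Schmidt}.\tag{7}$$

### 6.1. Asymptotics of the Thoma parameters

Put $\Theta(x)=e^{ix}-1-ix$. Then
$$
\int\Theta(rp)|A(p)|^2dp=\frac1{2\pi}\int\Theta\big(\varphi_g(u+r)-\varphi_g(u)\big)du.\tag{8}
$$
Indeed, both sides and their first derivatives vanish at $r=0$. By Plancherel, both second derivatives equal
$$-\frac1{2\pi}\int(e^{i\varphi_g})'(u+r)\,\overline{(e^{i\varphi_g})'(u)}\,du.$$

Replace $r$ by $r/\delta$ and $u$ by $\delta^{-L}u$. As $\delta\to0$, the argument of $\Theta$ on the right tends to $rV_0(u)$ in $L^1+L^2$. The functional $F\mapsto\int\Theta(F)$ is continuous on that space, because $|\Theta'(x)|\le\min(2,|x|)$. Hence $\delta^L$ times (8) tends to $\frac1{2\pi}\int\Theta(rV_0)\,du$.

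These are Lévy–Khintchine exponents, so the tails of their Lévy measures converge. By (6), as $p\downarrow0$,
$$
p^L\rho(\pm p)\to\frac{d_\pm}{2\pi},\qquad d_\pm=\operatorname{Leb}\{\pm V_0>1\}=\max(\pm b_+,0)^L+\max(\pm b_-,0)^L.
$$
By (4) we may choose $|\zeta|$ so that $d_++d_-=2\pi\kappa$.

On each half-line, the variance of a point count is at most its mean. Chebyshev's inequality along geometric sequences, together with monotonicity, gives almost surely
$$p^\kappa\,\#\{\text{points }q:\ \pm q>p\}\to d_\pm/(2\pi\kappa).$$
Consequently
$$
s\alpha_*=\Big(\frac{d_+}{2\pi\kappa}\Big)^{1/\kappa},\qquad s\beta_*=\Big(\frac{d_-}{2\pi\kappa}\Big)^{1/\kappa},\qquad s=(\alpha_*^\kappa+\beta_*^\kappa)^{-1/\kappa}.\tag{9}
$$
So $s$ is a function of $\omega$, and this function does not depend on $\psi$. In particular, **the multiplicity of $T_{\sigma,\psi}$ is that of $\Pi$**. Formula (9) also gives the last row of the table, since $L/\kappa=2/\sigma$.

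Now let $\psi\le\psi_c$, so that $b_->0$, $b_+\ge0$ and $\beta_*=0$. The mean number of nonzero $\beta_j$ is $\|P(1-P_g)\|_2^2$. If the mean is infinite, the number is infinite almost surely, again by the variance bound. By (7), the mean is finite exactly when $\int_{p<0}|p||A_0(p)|^2dp<\infty$, where $A_0$ is the Fourier transform of $e^{i\varphi_0}$.

Rotate both half-lines of integration to the imaginary axis. For $p<0$ this gives
$$
2\pi A_0(p)=i\int_0^\infty e^{-|p|y}\big(e^{-\vartheta b_+y^a}-e^{-\bar\vartheta b_-y^a}\big)dy,\qquad\vartheta=-ie^{i\pi a/2}/a,\quad\operatorname{Re}\vartheta>0.
$$
This is $O(|p|^{-1-a})$ at infinity. Near $0$ it is bounded if $b_+>0$, and equals $i/|p|+O(1)$ if $b_+=0$. This completes the proof of **Theorem A(4)**.

### 6.2. A semiclassical estimate

Write $P_-=P$, $P_+=1-P$ and $1_\pm=1(\pm u>0)$. Let $k\in C_c^\infty(-1,1)$ be real. The dilation $u\to\delta^{-L}u$ commutes with $P$ and turns $e^{-i\varphi_0}k_\delta(D)e^{i\varphi_0}$ into
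$$Y_\hbar=e^{-i\varphi_0/\hbar}k(\hbar D)e^{i\varphi_0/\hbar},\qquad\hbar=\delta^\kappa.$$

**Lemma 7.** *As $\hbar\to0$, the norm $\|P_+1_\pm(Y_\hbar-k(V_0))P_-\|_2$ is $O(\hbar^{1/2})$ if $b_\pm>0$, and is $O(1)$ if $b_\pm<0$.*

*Proof.* Write $1_\pm=\chi+\chi_1$. Here $\chi_1$ is a smooth step that vanishes for $|u|\le2c$, with $c>0$ small, and $|V_0|\ge2$ on the support of $\chi$. Then $\chi k(V_0)=0$.

*Outer part.* We have
$$Y_\hbar=\int\hat k(r)e^{iF_r}e^{ir\hbar D}dr,\qquad F_r(u)=\int_0^rV_0(u+\hbar x)\,dx.$$
Hence
$$
P_+\chi_1Y_\hbar P_-=P_+\chi_1P_-k(\hbar D)+\int\hat k(r)\,P_+\chi_1(e^{iF_r}-1)P_-\,e^{ir\hbar D}dr.
$$
Since $\chi_1'\in C_c^\infty$, the first term is $k(0)P_+\chi_1P_-+O(\hbar)$ in the Hilbert–Schmidt norm.

For $|r|>c/\hbar$, homogeneity gives
$$\|F_r\|_{L^2}+[F_r]\le C\hbar^{-1}\big(|\hbar r|^{a+1/2}+|\hbar r|^a\big)\le C|r|.$$
This range is negligible, because $\hat k$ is a Schwartz function.

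For $|r|\le c/\hbar$, only the values of $V_0$ on $|u|\ge c$ enter, and there $V_0\in H^2$. Thus
$$\|\chi_1(e^{iF_r}-e^{irV_0})\|_{H^1}\le C\hbar(1+|r|)^3,\qquad\|\chi_1(e^{irV_0}-1)\|_{H^1}\le C|r|.$$
Also $\|P_+FP_-(e^{ir\hbar D}-1)\|_2\le C|r\hbar|^{1/2}\|F\|_{H^1}$ for any $F$. Integrating in $r$ gives
$$P_+\chi_1Y_\hbar P_-=P_+1_\pm k(V_0)P_-+O(\hbar^{1/2}).$$

*Inner part, $b_\pm>0$.* Computing the kernel in Fourier variables gives
$$
\|P_+\chi e^{-i\varphi_0/\hbar}k(\hbar D)\|_2^2\le C\int_{-1}^\infty|I(\eta)|^2d\eta,\qquad I(\eta)=\frac1\hbar\int\chi\, e^{-i(\varphi_0+\eta u)/\hbar}du.
$$
The function $1/(V_0+\eta)$ is monotone on the support of $\chi$ and vanishes at $u=0$. So one integration by parts gives $|I|\le C/(2+\eta)$.

A second integration by parts gives $|I|\le C\hbar$. Here we use that $V_0'/(V_0+\eta)^3$ is a constant times $V_0^{1+L}/(V_0+\eta)^3$. Since $L<2$, this vanishes at $u=0$ and has variation bounded uniformly in $\eta$. The two bounds give $\int|I|^2d\eta=O(\hbar)$.

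*Inner part, $b_\pm<0$.* The same argument bounds $P_-\chi Y_\hbar$, and so its adjoint $Y_\hbar\chi P_-$. It remains to bound $[\chi,Y_\hbar]$. Since $\|\chi(\cdot+x)-\chi\|_{L^2}^2\le C|x|$,
$$\|[\chi,Y_\hbar]\|_2^2=\|[\chi,k(\hbar D)]\|_2^2\le C\int|r||\hat k(r)|^2dr.\qquad∎$$

If $k$ is constant near $0$ and $b_+b_-\ne0$, then $k(V_0)-k(0)\in C_c^\infty$. Adding the two estimates of Lemma 7 and using (7) verifies the hypothesis of Proposition 6. With Proposition 5, this proves **multiplicity one** for $\psi\notin\{\psi_c,\pi-\psi_c\}$.

### 6.3. Disjointness

By (9), the decay exponent of $\alpha_i+\beta_i$ determines $\sigma$.

For $T_z$, take $g=ze^{-x}+h$. Then $V\in L^q$ for all $q\in(1,2]$, so (8) is $O(|r|^q)$ and $\rho(p)=O(|p|^{-q})$. It follows that $\sum(\alpha_i^\eta+\beta_i^\eta)<\infty$ almost surely for every $\eta>0$. By (9), this fails when $\sigma>0$.

Fix $\sigma$. The ratio in the last row of the table is strictly increasing in $\psi$. So the table separates all phases, except pairs within $[0,\psi_c)$ and their mirror images.

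Let $\psi<\psi_c$, and put $l_\pm=b_\pm^L$. Then $l_++l_-=2\pi\kappa$, and $l_+l_-$ is strictly decreasing in $\psi$. Take a real $k\in C_c^\infty(0,1)$, and put $F(u)=k(u^{a-1})1_+(u)$. Since $k_\delta(D)\to0$ strongly, (7) and Lemma 7 give
$$
\operatorname{Var}_{M_g}N(k_\delta)\to\tfrac12[k(V_0)]^2=[F]^2-\frac1{2\pi^2}\iint\frac{l_+l_-F(x)F(y)}{(l_+x+l_-y)^2}\,dx\,dy.\tag{10}
$$
Given two distinct phases in $[0,\psi_c)$, a nonnegative $F$ concentrated near $u=2$ makes the two limits different.

Suppose that measures $M_g$ and $M_{g'}$ belonging to these phases are not mutually singular. Then some probability measure $M$ has a bounded density with respect to both.

By (F1), the centred variable $N(k_\delta)$ and its square are bounded in $L^2(M_g)$. They depend only on the configuration in $|p|\le\delta$. By tail triviality, the conditional expectation of $dM/dM_g$ given that configuration tends to $1$ in $L^2$. Hence $\operatorname{Var}_MN(k_\delta)$ has the limit (10) for the first phase. The same argument gives it the limit for the second phase, a contradiction.

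So $M_g\perp M_{g'}$. By (9), their images in $\Omega$ are also mutually singular. Theorem B now gives **Theorem A(3)**.

## 7. Infinite multiplicity at the critical phases

By symmetry, take $\psi=\psi_c$. Then $\varphi_0=0$ on $u>0$, and $b_->0$. We construct a Heisenberg group in the commutant of $\Pi$.

For a bounded function $k$, put
$$\mathcal Z(k)=P_+e^{-i\varphi_0}k(D)e^{i\varphi_0}P_-.$$
We view this as a kernel in $p,q>0$, with input frequency $-q$. For a function $m$ on $\mathbb R$, let $\mathsf c[m]$ be the kernel
$$\frac{m(-\log(p+q))}{2\pi i(p+q)}.$$
Then $\|\mathsf c[m]\|_2=\|m\|_{L^2}/2\pi$, and $P_+1_+P_-=\mathsf c[1]$.

**Step 1: one scale.** Fix an even $k\in C_c^\infty(-1,1)$ that equals $1$ near $0$ and is nonincreasing on $\mathbb R_+$. The function $F=1_-k(V_0)$ is a smooth decreasing step, and
$$
P_+FP_-=-\mathsf c[1_{(0,\infty)}+m],\qquad m(x)=\int|F'(u)|\exp(i|u|e^{-x})\,du-1_{x>0}.
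$$
The function $m$ decays exponentially at both ends. By Dirichlet's integral, $\operatorname{Im}\int m=\pi/2$.

Let $Z_\ell=\mathcal Z(k_{e^{-\ell}})$ for $\ell\ge1$. Insert $1=1_++1_-$ after $P_+$. For the first part use $\varphi_0=0$ on $u>0$, and for the second use Lemma 7. This gives
$$Z_\ell=\mathsf c[1_{(\ell,L\ell)}]+R^1_\ell+R^2_\ell+R^3_\ell+R^4_\ell,$$
where
$$
R^1_\ell=\frac{k(e^\ell q)-1_{p+q<e^{-\ell}}}{2\pi i(p+q)},\qquad R^2_\ell=-\mathsf c[m(\cdot-L\ell)],
$$
$$
R^3_\ell=P_+\,1_+k(e^\ell D)1_-\,(e^{i\varphi_0}-1)P_-,\qquad\|R^4_\ell\|_2\le Ce^{-\kappa\ell/2}.
$$
The operators $R^1_\ell$, $R^2_\ell$ and $1_+k(e^\ell D)1_-$ are dilates of fixed kernels. The Hilbert–Schmidt mass of these kernels on dyadic shells, in $p+q$ or in $|u-u'|$, decays geometrically in both directions. By Schur's test,
$$\Big\|\int b(\ell)R^j_\ell\,d\ell\Big\|_2\le C\|b\|_{L^2},\qquad j=1,2,3.\tag{11}$$

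**Step 2: a superposition of scales.** Put $\gamma(\ell)=\exp(2\pi i\log\ell/\log L)$. Then $\gamma(L\ell)=\gamma(\ell)$ and $\gamma'(\ell)=O(1/\ell)$. For $N=L^n$, define
$$k^N(p)=\int_1^N\gamma'(\ell)k(e^\ell p)\,d\ell.$$
These functions converge boundedly on $\mathbb R^*$ to a function $k^\infty$. By the periodicity of $\gamma$, the main terms cancel on $(L,N)$, and
$$
\mathcal Z(k^N)=\mathsf c[(\gamma-1)1_{(1,L)}]+\mathcal R_N+\mathcal W_N,\tag{12}
$$
where
$$\mathcal R_N=\int_1^N\gamma'(\ell)\sum_jR^j_\ell\,d\ell,\qquad \mathcal W_N=\mathsf c[(1-\gamma)1_{(N,LN)}].$$
By (11) and the bound on $R^4_\ell$, the sequence $\mathcal R_N$ converges in the Hilbert–Schmidt norm. The support of $\mathcal W_N$ shrinks to the origin. So $\mathcal Z(k^\infty)$ is Hilbert–Schmidt and is the limit of $\mathcal Z(k^N)-\mathcal W_N$. The same holds with $\bar\gamma$ in place of $\gamma$.

**Step 3: the cross term.** We compute the limit of $\langle\mathcal R_N,\mathcal W_N\rangle$. Note that $\|\mathcal W_N\|_2=O(\sqrt N)$.

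First consider $\ell\le\sqrt N$. Expand $k$ in its Fourier integral, as in Lemma 7, and use $\|\varphi_0(\cdot+x)-\varphi_0\|_{L^2}=C|x|^{a+1/2}$. This gives
$$\|1_{p+q<e^{-N}}Z_\ell\|_2\le Ce^{\ell-N/2}.$$
On the support of $\mathcal W_N$ we have $\sum_jR^j_\ell=Z_\ell$, so this range contributes $o(1)$.

For $\sqrt N<\ell\le N$, we treat the four terms separately.

- The term $R^4_\ell$ contributes $o(1)$, by its norm bound.
- The pairing $\langle R^1_\ell,\mathcal W_N\rangle$ is bounded and vanishes unless $\ell>N-C$. It contributes $O(1/N)$.
- Since $\hat k$ is a Schwartz function, $\|1_{p<e^{-x}}R^3_\ell\|_2\le Ce^{(\ell-x)/2}$. Summing over shells gives $|\langle R^3_\ell,\mathcal W_N\rangle|\le Ce^{(\ell-N)/2}$. This contributes $o(1)$.
- The function $(1-\gamma)1_{(N,LN)}$ has Lipschitz constant $O(1/N)$. Therefore
$$\langle R^2_\ell,\mathcal W_N\rangle=-\frac{\int m}{4\pi^2}\,(1-\bar\gamma(\ell))\,1_{(N/L,N)}(\ell)+O(1/N).$$

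Since $\int_{N/L}^N\gamma'(1-\bar\gamma)\,d\ell=-2\pi i$, we conclude that
$$2\operatorname{Re}\langle\mathcal R_N,\mathcal W_N\rangle\to-\frac1\pi\operatorname{Im}\int m=-\frac12.$$
With $\bar\gamma$ in place of $\gamma$, the limit is $+\frac12$, and $\|\mathcal W_N\|_2$ is unchanged.

**Step 4: the Weyl relations.** By (7), we may apply (F1) with $P^0$ in place of $P_f$. The function $k^N$ is constant near $0$. After subtracting that constant, its real and imaginary parts quantize to linear statistics, which commute. So their Weyl constant vanishes, which means
$$\|\mathcal Z(k^N)\|_2=\|\mathcal Z(\overline{k^N})\|_2.$$
Expand both squares using (12), and apply Steps 2 and 3. We obtain
$$\|\mathcal Z(k^\infty)\|_2^2-\|\mathcal Z(\overline{k^\infty})\|_2^2=1.$$
By (F1), the operators $\operatorname{Re}k^\infty(D)$ and $\operatorname{Im}k^\infty(D)$ therefore give two unitary groups on $\mathcal F^0$ that satisfy the Weyl relations with a nonzero constant.

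These groups act on the operators of each $\mathcal F_\delta$ as conjugation by multiplication operators. So they commute with $\Pi'$. By the Stone–von Neumann theorem and Proposition 5, the commutant of $\Pi$ contains a unital factor of type $\mathrm I_\infty$. Hence $\Pi$ has no component of finite multiplicity. This completes the proof of Theorem A(2), and of **Theorem A**. ∎
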